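\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cond}[1]{\textup{(#1)}}
\title[Fischer--Musz\'ely maps onto arbitrary cones]
{Fischer--Musz\'ely maps onto arbitrary cones: additivity and the
optimal stability constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the convex cones $C$ in normed spaces for which every
Fischer--Musz\'ely map from a semigroup onto $C$ is additive. They are
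exactly the cones in which each element $u$ is determined by the
function $z\mapsto\norm{u+z}$ on $C$. The semigroup need not be
commutative, and surjectivity may be weakened to asymptotic density of
the range. We also find the optimal Hyers--Ulam constant of the equation
for every cone in a Banach space. For the positive cone of a JB-algebra
it equals $1$. This extends the additivity theorem of Hatori and Oi and
replaces their bound $3\varepsilon$ by the sharp bound $\varepsilon$.
For the positive cone of $L^p$, $1<p<\infty$, the constant is $2^{1/p}$.
Further consequences are Tabor's theorem for arbitrary semigroups, with
the optimal additive defect $3\varepsilon$, and the sharp approximation
of approximate norm-sum preservers on JB-algebras by Jordan
isomorphisms.
\end{abstract}
\maketitle

\section{Introduction and the main theorems}

Fischer and Musz\'ely \cite{FM} studied the equation obtained by taking
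norms on both sides of the Cauchy equation. Let $S$ be a semigroup, $X$
a normed space, and $\varepsilon\geq0$. A map $T:S\to X$ is an
\emph{$\varepsilon$-FM-map} if
\begin{equation}\label{eq:FM}
 \big|\norm{T(ab)}-\norm{T(a)+T(b)}\big|\leq\varepsilon
 \qquad(a,b\in S),
\end{equation}
and an \emph{FM-map} if this holds with $\varepsilon=0$. It is
\emph{additive} if $T(ab)=T(a)+T(b)$ for all $a,b\in S$. All vector
spaces are real and nonzero. By a \emph{cone} we mean a set $C\subset X$
that contains a nonzero vector and is closed under addition and under
multiplication by $\R_+=[0,\infty)$. It need not be norm closed or
proper, and $C=X$ is allowed. A cone used as a domain is a semigroup
under addition.

Hatori and Oi \cite[Theorem~1.1]{HO} solved a problem of Moln\'ar by
showing that surjective FM-maps between positive cones of JB-algebras
are additive. Hirota and Oppekepenguin \cite[Section~1]{HH} raised the
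same question for ordered Banach spaces and recalled that it has a
negative answer for certain $L^1$-spaces. Dong, Li, Moln\'ar, and Wong
\cite[Problem~1.1]{DLMW} had posed the corresponding problem for the
smaller class of \emph{norm-sum preservers}, that is, maps between cones
with $\norm{T(a)+T(b)}=\norm{a+b}$.

We give a necessary and sufficient condition on the target cone for both
questions. Call a cone $C$ \emph{separated} if, for $u,v\in C$,
\[
 \norm{u+z}=\norm{v+z}\ \text{ for all }z\in C
 \quad\Longrightarrow\quad u=v.
\]
A set $Z\subset C$ is \emph{asymptotically dense} in $C$ if for every
$y\in C$ there are $z_n\in Z$ and positive numbers $t_n\to\infty$ with
$z_n/t_n\to y$. This holds if $Z$ is dense in $C$, and more generally if
the distance to $Z$ is bounded on $C$.

\begin{theorem}\label{thm:main}
For a cone $C$ in a normed space, the following are equivalent:
\begin{enumerate}
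\item[\cond{i}] $C$ is separated.
\item[\cond{ii}] For every semigroup $S$, every FM-map $T:S\to C$ with
asymptotically dense range is additive.
\item[\cond{iii}] Every bijective FM-map $T:C\to C$ is additive.
\item[\cond{iv}] Every bijective norm-sum preserver $T:C\to C$ is
additive.
\end{enumerate}
Whether or not $C$ is separated, a map $T:S\to C$ with asymptotically
dense range is an FM-map if and only if
\begin{equation}\label{eq:solutions}
 \norm{T(ab)+z}=\norm{T(a)+T(b)+z}\qquad(a,b\in S,\ z\in C).
\end{equation}
\end{theorem}

Stability is governed by a quantitative form of separation. Put
\begin{equation}\label{eq:nu}
 \nu_C(u-v)=\sup_{z\in C}\big|\norm{u+z}-\norm{v+z}\big|
 \qquad(u,v\in C).
\end{equation}
By Lemma~\ref{lem:seminorm}, this defines a seminorm on $C-C$. It is a
norm exactly when $C$ is separated. Let
\[
 \kappa(C)=\inf\{K\geq0:\norm w\leq K\nu_C(w)\text{ for all }w\in C-C\}
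 \in[1,\infty],
\]
where $\inf\emptyset=\infty$. This number is the optimal stability
constant.

\begin{theorem}\label{thm:stability}
Let $C$ be a cone in a Banach space $X$, and write $\kappa=\kappa(C)$.
\begin{enumerate}
\item[\cond{a}] Suppose $\kappa<\infty$. Let $S$ be a semigroup and let
$T:S\to C$ be an $\varepsilon$-FM-map with asymptotically dense range.
Then
\begin{equation}\label{eq:defect}
 \norm{T(ab)-T(a)-T(b)}\leq3\kappa\varepsilon\qquad(a,b\in S).
\end{equation}
If $S$ is commutative, or more generally left amenable, then $T-L$ is
bounded for exactly one additive map $L:S\to X$, and
\begin{equation}\label{eq:stability}
 \sup_{a\in S}\norm{T(a)-L(a)}\leq\kappa\varepsilon,
 \qquad\overline{\R_+L(S)}=\overline C.
\end{equation}
\item[\cond{b}] If $0\leq K<\kappa\leq\infty$, then there are
$\varepsilon>0$ and a bijective $\varepsilon$-FM-map $T:C\to C$ whose
uniform distance from every additive map $C\to X$ exceeds
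$K\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Sharp stability on JB-algebras]\label{cor:JB}
Let $A,B$ be JB-algebras and let $T:A_+\to B_+$ be an
$\varepsilon$-FM-map with asymptotically dense range. There is a unique
bounded positive linear map $L:A\to B$ such that
\[
 \sup_{a\in A_+}\norm{T(a)-L(a)}\leq\varepsilon.
\]
Moreover, $\overline{L(A_+)}=B_+$ and
$\norm{T(a+b)-T(a)-T(b)}\leq3\varepsilon$ for $a,b\in A_+$.
The first bound is optimal for every $B$, and the second whenever
$\dim B\geq2$, already for bijections of $B_+$ onto itself.
\end{corollary}
\begin{proof}
We have $\kappa(B_+)=1$ by Proposition~\ref{prop:values}.
Theorem~\ref{thm:stability} gives the estimates, the density assertion,
and uniqueness for an additive map $L:A_+\to B_+$, which extends linearly
by Lemma~\ref{lem:extension}. Optimality follows from
Theorem~\ref{thm:stability}\cond{b} and Proposition~\ref{prop:sharp}.
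\end{proof}

The closest earlier work is \cite{HO}. Its main theorem is the case of
Corollary~\ref{cor:JB} in which $\varepsilon=0$ and $T$ is surjective.
For surjective maps and $\varepsilon>0$, the bounds in
\cite[Theorem~5.2]{HO} are $3\varepsilon$ and $9\varepsilon$, and
\cite[Example~5.3]{HO} leaves the best approximation constant between
$1$ and $3$. Before that, Hirota \cite{Hirota} had treated commutative
$C^*$-algebras (see also Shibata and Miura \cite{SM}), and Hirota and
Oppekepenguin \cite{HH} had treated bijections for unital
$C^*$-algebras. Zhang, Tsai, and Wong \cite{ZTW} studied norm-sum
preservers on smooth Banach lattices and $L^p$-spaces.

When the domain is a group, Ger \cite{Ger} proved that FM-maps into
strictly convex spaces are additive. Tabor \cite{Tabor} proved that an
$\varepsilon$-FM-map from a group onto a Banach space has additive defect
at most $13\varepsilon$; see Sikorska \cite{Sikorska} for a related
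result on approximately surjective maps. Since $\kappa(X)=1$, inequality
\eqref{eq:defect} extends Tabor's theorem to all semigroups with the
bound $3\varepsilon$. This bound is optimal in every space of dimension
at least two.

The positive assertions of both theorems come from one estimate.
Theorem~\ref{thm:key} states that, for any cone and any
$\varepsilon$-FM-map with asymptotically dense range,
\[
 \nu_C\big(T(a_1\cdots a_k)-T(a_1)-\dots-T(a_k)\big)
 \leq(k+1)\varepsilon.
\]
To prove it, we let $T(x)$ go to infinity in a direction where the norm
has a derivative $\phi$ along the finitely many vectors involved.
Replacing $x$ by $ax$ then changes $\norm{T(x)}$ by $\phi(T(a))$, with
limiting error at most $\varepsilon$. It also leaves the limiting
direction unchanged, provided directions are compared in $\nu_C$.
Multiplying by the $k$ factors one at a time costs $k\varepsilon$, and
multiplying by their product costs $\varepsilon$. The optimal
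approximation constant appears on taking equal factors and dividing
by $k$.

Several ingredients are taken from earlier work. The supremum in
\eqref{eq:nu} occurs in the distance formulas of Hatori and Oi
\cite{HO2}, \cite[Corollary~2.2]{HO}, which build on
\cite[Lemma~2.6]{DLMW}. Its translation invariance is proved by the
telescoping argument of \cite[Lemma~4.2]{HO}. Differentiating a norm far
out along a smooth direction goes back to Figiel \cite{Figiel}. Versions
for positive cones appear in \cite[Proposition~3.1]{DLL} and
\cite[Section~3]{HO}, and Hirota's use of peak functions \cite{Hirota}
is in the same spirit. Asymptotic substitutes for surjectivity are known
for nearisometries \cite{SV,Vestfrid}. The new steps are
Lemma~\ref{lem:limit}, which requires convergence only in $\nu_C$, and
its direct application to \eqref{eq:FM} for $k$ factors at once. They
replace the auxiliary nearisometries of \cite{HO,Tabor}, and they need
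neither functional calculus nor monotonicity of the norm.

Sections~\ref{sec:prelim} and~\ref{sec:limit} contain the facts about
$\nu_C$ that we need. Theorems~\ref{thm:main} and~\ref{thm:stability} are
proved in Sections~\ref{sec:additivity} and~\ref{sec:stability}.
Section~\ref{sec:ordered} treats ordered Banach spaces and computes
$\kappa$ for the classical cones, and Section~\ref{sec:normsum} concerns
approximate norm-sum preservers.

\section{Preliminaries on cones and the recovered seminorm}
\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:stability}, $C$ is a cone in a
normed space $X$, and $\nu=\nu_C$. The first paragraph of the next proof
is the argument of \cite[Lemma~4.2]{HO}, applied to the norm itself.

\begin{lemma}\label{lem:seminorm}
Formula \eqref{eq:nu} defines a seminorm on the vector space $C-C$, and
\begin{equation}\label{eq:sandwich}
 \big|\norm u-\norm v\big|\leq\nu(u-v)\leq\norm{u-v}
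 \qquad(u,v\in C).
\end{equation}
\end{lemma}
\begin{proof}
Write $d(u,v)$ for the supremum in \eqref{eq:nu}. It lies between the
outer terms of \eqref{eq:sandwich}, it is a pseudometric on $C$, and
$d(tu,tv)=t\,d(u,v)$ for $t\geq0$. Let $c\in C$ and $D=d(u+c,v+c)$.
Clearly $D\leq d(u,v)$. Given $z\in C$ and $n\geq1$, consider
\[
 x_j=j(u+z)+(n-j)(v+z)+c\qquad(0\leq j\leq n).
\]
For $j<n$ we have $x_{j+1}=u+c+z_j$ and $x_j=v+c+z_j$, where
\[
 z_j=z+j(u+z)+(n-1-j)(v+z)\in C.
\]
Thus $\big|\norm{x_n}-\norm{x_0}\big|\leq nD$. Dividing by $n$ and
letting $n\to\infty$ yields $\big|\norm{u+z}-\norm{v+z}\big|\leq D$.
Therefore $d(u+c,v+c)=d(u,v)$.

If $u-v=u'-v'$ with all four vectors in $C$, then
\[
 d(u,v)=d(u+v',v+v')=d(u'+v,v'+v)=d(u',v'),
\]
so $\nu$ is well defined. It is absolutely homogeneous because $d$ is
symmetric and positively homogeneous. For arbitrary $u,v,u',v'\in C$,
\[
 d(u+u',v+v')\leq d(u+u',v+u')+d(v+u',v+v')=d(u,v)+d(u',v'),
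\]
which is the triangle inequality for $\nu$.
\end{proof}

A \emph{support functional} at $y\in X$ is a functional $\phi\in X^*$
with $\norm\phi\leq1$ and $\phi(y)=\norm y$. One exists by the
Hahn--Banach theorem. For a finite set $F\subset C$, we call $y\in C$
\emph{$F$-smooth} if $s\mapsto\norm{y+su}$ is differentiable at $0$ for
each $u\in F$. Since $\norm{y+su}\geq\norm y+s\phi(u)$ for all real $s$,
every support functional $\phi$ at such a point satisfies
\begin{equation}\label{eq:derivative}
 \lim_{s\to0}\frac{\norm{y+su}-\norm y}{s}=\phi(u)\qquad(u\in F).
\end{equation}
These functionals suffice to estimate $\nu$.

\begin{lemma}\label{lem:smooth}
Let $F\subset C$ be finite and nonempty, let $w\in\operatorname{span}F$,
and let $M\geq0$. If $|\phi(w)|\leq M$ for every support functional
$\phi$ at an $F$-smooth point of $C$, then $\nu(w)\leq M$.
\end{lemma}
\begin{proof}
Write $F=\{u_1,\dots,u_m\}$ and fix $z\in C$. The convex function
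$(s_1,\dots,s_m)\mapsto\norm{z+\sum_is_iu_i}$ is differentiable on a
dense subset of $\R^m$ \cite[Theorem~25.5]{Rockafellar}. At a point of
differentiability with all $s_i>0$, the vector $z+\sum_is_iu_i$ lies in
$C$ and is $F$-smooth. The $s_i$ may be taken arbitrarily small, so the
$F$-smooth points are dense in $C$.

If $y$ is $F$-smooth with support functional $\phi$, then
\[
 \norm{y\pm w}\geq\phi(y\pm w)\geq\norm y-M.
\]
By density, $\norm{y\pm w}\geq\norm y-M$ for all $y\in C$. Write $w=u-v$
with $u,v\in C$. The choices $y=u+z$ and $y=v+z$ give
$\big|\norm{u+z}-\norm{v+z}\big|\leq M$ for every $z\in C$.
\end{proof}

\section{Asymptotic differentiation along a cone}\label{sec:limit}

The next lemma corresponds to \cite[Lemma~3.1]{HO}, which concerns norm
convergence in a JB-algebra. For a general cone, inequality
\eqref{eq:FM} will give us convergence only in the seminorm $\nu$.

\begin{lemma}\label{lem:limit}
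Let $F\subset C$ be finite, let $y\in C$ be $F$-smooth, and let $\phi$ be
a support functional at $y$. Suppose that $w_n\in C$, $t_n\to\infty$, and
$\nu(w_n/t_n-y)\to0$. Then
\[
 \norm{u+w_n}-\norm{w_n}\longrightarrow\phi(u)\qquad(u\in F).
\]
\end{lemma}
\begin{proof}
Put $y_n=w_n/t_n$ and $\delta_n=\nu(y_n-y)$, so that
\begin{equation}\label{eq:close}
 \big|\norm{y_n+z}-\norm{y+z}\big|\leq\delta_n\qquad(z\in C).
\end{equation}
Fix $u\in F$ and $s>0$, and let $\Delta_n=\norm{u+w_n}-\norm{w_n}$. For
large $n$ the number $m=st_n$ is at least $1$, and
\[
 s\Delta_n=\norm{my_n+su}-m\norm{y_n}.
\]
From $\norm{my_n+su}\leq(m-1)\norm{y_n}+\norm{y_n+su}$ and
\eqref{eq:close} with $z=su$ and $z=0$, we get
\[
 s\Delta_n\leq\norm{y_n+su}-\norm{y_n}
 \leq\norm{y+su}-\norm y+2\delta_n.
\]
For a lower bound, use \eqref{eq:close} with $z=my_n\in C$:
\[
 \norm{my_n+su}+\norm{y-su}\geq\norm{y+my_n}
 \geq(m+1)\norm{y_n}-\delta_n.
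\]
Together with $\norm{y_n}\geq\norm y-\delta_n$, this gives
$s\Delta_n\geq\norm y-\norm{y-su}-2\delta_n$. Hence
\[
 \frac{\norm y-\norm{y-su}}{s}\leq\liminf_n\Delta_n
 \leq\limsup_n\Delta_n\leq\frac{\norm{y+su}-\norm y}{s}.
\]
By \eqref{eq:derivative}, both outer terms tend to $\phi(u)$ as
$s\downarrow0$.
\end{proof}

\begin{corollary}\label{cor:test}
If $Z$ is asymptotically dense in $C$, then
\[
 \nu(u-v)=\sup_{z\in Z}\big|\norm{u+z}-\norm{v+z}\big|
 \qquad(u,v\in C).
\]
\end{corollary}
\begin{proof}
The right-hand side $M$ is at most $\nu(u-v)$. Let $y\in C$ be
$\{u,v\}$-smooth with support functional $\phi$, and choose $z_n\in Z$
and $t_n\to\infty$ with $z_n/t_n\to y$. By \eqref{eq:sandwich},
Lemma~\ref{lem:limit} applies and gives
$\norm{u+z_n}-\norm{v+z_n}\to\phi(u-v)$. Thus $|\phi(u-v)|\leq M$, and
Lemma~\ref{lem:smooth} shows that $\nu(u-v)\leq M$.
\end{proof}

\section{From the FM inequality to additivity}\label{sec:additivity}

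We first show that multiplication by a fixed element moves the values of
$T$ by a bounded amount in the seminorm.

\begin{lemma}\label{lem:displacement}
Let $T:S\to C$ be an $\varepsilon$-FM-map with asymptotically dense
range. Then
\[
 \nu\big(T(bx)-T(x)\big)\leq\norm{T(b)}+3\varepsilon\qquad(b,x\in S).
\]
\end{lemma}
\begin{proof}
Let $c\in S$ and consider the five numbers
\[
 \norm{T(bx)+T(c)},\quad\norm{T(bxc)},\quad\norm{T(b)+T(xc)},\quad
 \norm{T(xc)},\quad\norm{T(x)+T(c)}.
\]
By \eqref{eq:FM}, associativity, and the triangle inequality,
consecutive numbers differ by at most $\varepsilon$, $\varepsilon$,
$\norm{T(b)}$, and $\varepsilon$, respectively. Now apply
Corollary~\ref{cor:test} with $Z=T(S)$.
\end{proof}

\begin{theorem}[The additive defect]\label{thm:key}
Let $S$ be a semigroup and let $T:S\to C$ be an $\varepsilon$-FM-map with
asymptotically dense range. For all $k\geq1$ and $a_1,\dots,a_k\in S$,
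\begin{equation}\label{eq:key}
 \nu\Big(T(a_1\cdots a_k)-\sum_{j=1}^kT(a_j)\Big)\leq(k+1)\varepsilon.
\end{equation}
\end{theorem}
\begin{proof}
Put $f(x)=\norm{T(x)}$, $a=a_1\cdots a_k$, and
$F=\{T(a),T(a_1),\dots,T(a_k)\}$. Let $y\in C$ be $F$-smooth with support
functional $\phi$. Choose $x_n\in S$ and $t_n\to\infty$ with
$T(x_n)/t_n\to y$, and define
\[
 x_{n,k+1}=x_n,\qquad x_{n,j}=a_j\cdots a_kx_n\quad(1\leq j\leq k).
\]
By Lemma~\ref{lem:displacement}, $\nu(T(x_{n,j})-T(x_n))$ is bounded
independently of $n$. Since $\nu$ is a seminorm dominated by the norm,
\[
 \nu\big(T(x_{n,j})/t_n-y\big)\longrightarrow0\qquad(1\leq j\leq k+1).
\]
Lemma~\ref{lem:limit} therefore gives
\[
 \norm{T(a_j)+T(x_{n,j+1})}-f(x_{n,j+1})\longrightarrow\phi(T(a_j))
 \qquad(1\leq j\leq k).
\]
As $x_{n,j}=a_jx_{n,j+1}$, it follows from \eqref{eq:FM} that
\[
 \limsup_n\big|f(x_{n,j})-f(x_{n,j+1})-\phi(T(a_j))\big|\leq\varepsilon.
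\]
Summing over $j$, we obtain
\begin{equation}\label{eq:steps}
 \limsup_n\Big|f(ax_n)-f(x_n)-\sum_{j=1}^k\phi(T(a_j))\Big|
 \leq k\varepsilon.
\end{equation}
Lemma~\ref{lem:limit} also gives
$\norm{T(a)+T(x_n)}-f(x_n)\to\phi(T(a))$, so by \eqref{eq:FM},
\begin{equation}\label{eq:onestep}
 \limsup_n\big|f(ax_n)-f(x_n)-\phi(T(a))\big|\leq\varepsilon.
\end{equation}
Comparing \eqref{eq:steps} and \eqref{eq:onestep}, we find
\[
 \Big|\phi\Big(T(a)-\sum_{j=1}^kT(a_j)\Big)\Big|\leq(k+1)\varepsilon.
\]
Since $y$ and $\phi$ were arbitrary, Lemma~\ref{lem:smooth} yields
\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For an FM-map with asymptotically dense range, \eqref{eq:solutions} is
\eqref{eq:key} with $k=2$ and $\varepsilon=0$. Conversely,
\eqref{eq:solutions} with $z=0$ is the FM equation. This proves the last
assertion, and with it \cond{i}$\Rightarrow$\cond{ii}. Condition
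\cond{iii} is a special case of \cond{ii}. A norm-sum preserver
preserves norms, as one sees by taking $a=b$, and so it is an FM-map.
Thus \cond{iii}$\Rightarrow$\cond{iv}.

Suppose that \cond{i} fails, and take $u\ne v$ in $C$ with $\nu(u-v)=0$.
Then $\norm u=\norm v>0$, so $2u\notin\{u,v\}$. Let $T:C\to C$ exchange
$u$ and $v$ and fix all other points. For $x,x'\in C$, the vector
$T(x)+T(x')-(x+x')$ is a multiple of $u-v$. By \eqref{eq:sandwich}, $T$
is a norm-sum preserver. Since $T(2u)=2u\ne2v=2T(u)$, condition
\cond{iv} fails.
\end{proof}

\begin{remark}
The range of a nonzero additive map $T$ is asymptotically dense in the
cone it generates. Indeed, if $y$ is a combination of values of $T$ with
positive rational coefficients, then $ny\in T(S)$ for infinitely many
integers $n$, and such $y$ are dense in that cone. Hence an FM-map whose
range generates a separated cone is additive if and only if its range is
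asymptotically dense in that cone. The following example shows that this
condition is not automatic.
\end{remark}

\begin{example}[Generating the cone is not enough]
Let $C\subset\ell_\infty^3$ be the cone generated by $c_1=(0,1,1)$,
$c_2=(1,0,1)$, and $c_3=(1,1,0)$. If $u,v\in C$ and
$z=t(c_2+c_3)=t(2,1,1)$ with $t$ large, then $\norm{u+z}-\norm{v+z}$ is
the first coordinate of $u-v$. By symmetry, $\kappa(C)=1$. On the
additive semigroup of positive integers, put $T(n)=nc_j$ for
$n\equiv j\pmod3$. Any two of the $c_j$ take the value $1$ at a common
coordinate, so $\norm{T(m)+T(n)}=m+n=\norm{T(m+n)}$. The range of $T$
generates $C$, but $T(2)\ne2T(1)$.
\end{example}

\section{Stability with optimal constants}\label{sec:stability}

We construct the additive approximation by the limit method of Hyers
\cite{Hyers}, and verify additivity by Sz\'ekelyhidi's invariant-mean
argument \cite{Szekelyhidi}. Recall that $S$ is \emph{left amenable} if
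there is a positive linear functional $\mu$ on $\ell_\infty(S)$ with
$\mu(1)=1$ and $\mu(x\mapsto h(bx))=\mu(h)$ for all
$h\in\ell_\infty(S)$ and $b\in S$. Every commutative semigroup has this
property.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
\emph{The upper bounds.}
Under the hypotheses of \cond{a}, Theorem~\ref{thm:key} gives
\eqref{eq:defect} and
\begin{equation}\label{eq:powers}
 \norm{\frac{T(a^m)}m-T(a)}\leq\Big(1+\frac1m\Big)\kappa\varepsilon
 \qquad(a\in S,\ m\geq1).
\end{equation}
Replace $a$ by $a^n$ and divide by $n$. This shows that
$T(a^{mn})/(mn)$ is within $2\kappa\varepsilon/n$ of $T(a^n)/n$. By
symmetry it is within $2\kappa\varepsilon/m$ of $T(a^m)/m$. Since $X$ is
complete, the limit
\[
 L(a)=\lim_{n\to\infty}\frac{T(a^n)}n\in\overline C
\]
exists, and \eqref{eq:powers} gives
$\norm{L(a)-T(a)}\leq\kappa\varepsilon$. If $T(x_n)/t_n\to y$ with
$t_n\to\infty$, then also $L(x_n)/t_n\to y$. Thus both assertions in
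\eqref{eq:stability} hold.

\emph{Additivity and uniqueness.}
Let $\mu$ be a left invariant mean as above, and let $g=\psi\circ T$,
where $\psi\in X^*$ and $\norm\psi\leq1$. The functions
$h_a(x)=g(ax)-g(x)$ satisfy
\[
 |h_a(x)-g(a)|\leq3\kappa\varepsilon,\qquad
 h_{ab}(x)=h_a(bx)+h_b(x).
\]
Hence $\alpha(a)=\mu(h_a)$ is additive, and
$|\alpha-g|\leq3\kappa\varepsilon$. It follows that
$\alpha(a)=\lim_ng(a^n)/n=\psi(L(a))$. As $\psi$ was arbitrary, $L$ is
additive. If $L'$ is additive and $T-L'$ is bounded, then
$L'(a)=\lim_nT(a^n)/n=L(a)$.

\emph{The lower bound.}
Let $0\leq K<\kappa$. Choose $w\in C-C$ with $\norm w>K\nu(w)$, and then
an integer $N\geq1$ and a number $\varepsilon>0$ such that
\[
 (1+2/N)\nu(w)\leq\varepsilon,\qquad K\varepsilon<\norm w.
\]
Write $w=v-u$ with $u,v\in C$. After adding the same large element of
$C$ to $u$ and $v$, we may assume $\norm u>\norm w$. The points
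\[
 x_{m,j}=mu+\frac jNw=\Big(m-\frac jN\Big)u+\frac jNv
 \qquad(m=1,2,\dots;\ j=0,\dots,N)
\]
lie in $C$. They are distinct, since $x_{m,j}=x_{m',j'}$ implies
$|m-m'|\norm u\leq\norm w$, hence $m=m'$ and $j=j'$. Put
$\theta(x_{m,0})=1$, put $\theta(x_{m,j})=-1/N$ for $j\geq1$, and let
$\theta$ vanish on the rest of $C$. Define
\[
 T(x)=x+\theta(x)w\qquad(x\in C).
\]
For each $m$, this map permutes $x_{m,0},\dots,x_{m,N}$ cyclically. It
fixes all other points, so it is a bijection of $C$.

Let $x,x'\in C$. If $\theta(x)=\theta(x')=1$, then $\theta(x+x')=1$.
Otherwise $\theta(x)+\theta(x')\in[-2/N,1]$, while
$\theta(x+x')\in[-1/N,1]$. In both cases
$|\theta(x+x')-\theta(x)-\theta(x')|\leq1+2/N$. By \eqref{eq:sandwich},
\[
 \big|\norm{T(x+x')}-\norm{T(x)+T(x')}\big|
 \leq(1+2/N)\nu(w)\leq\varepsilon.
\]
Since $T(nx)/n\to x$, the identity is the only additive map at finite
uniform distance from $T$. That distance is $\norm w>K\varepsilon$.
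\end{proof}

The coefficient $k+1$ in Theorem~\ref{thm:key} is also optimal.

\begin{proposition}\label{prop:sharp}
Let $y\in C$ and $w\in X$ be nonzero vectors such that $y\pm w\in C$ and
$s\mapsto\norm{y+sw}$ has derivative zero at $0$. For every $k\geq2$ and
$\varepsilon>\nu(w)$, there are a bijective $\varepsilon$-FM-map
$T:C\to C$ and a point $a\in C$ with
\[
 kT(a)-T(ka)=(k+1)w.
\]
Such $y,w$ exist whenever $\dim(C-C)\geq2$. If in addition $C$ is
separated, the coefficient $k+1$ in \eqref{eq:key} cannot be lowered for
any $k\geq2$.
\end{proposition}
\begin{proof}
The condition on the derivative implies that $y,w$ are linearly
independent and that
\[
 \omega(r)=\sup\big\{\big|\norm{ty+sw}-t\norm y\big|:
 t\geq r,\ |s|\leq2\big\}\longrightarrow0\qquad(r\to\infty).
\]
Choose $r\geq1$ with $\nu(w)+3\omega(r)\leq\varepsilon$ and put $a=ry$.
The set $Q=\{a,a+w,ka,ka-w\}$ consists of four points of $C$. Let $T$
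exchange $a$ with $a+w$, exchange $ka$ with $ka-w$, and fix all other
points. Then $kT(a)-T(ka)=(k+1)w$, and
$\big|\norm{T(x)}-\norm x\big|\leq\omega(r)$ for all $x\in C$.

Consider $\big|\norm{T(x)+T(x')}-\norm{x+x'}\big|$. It vanishes if
neither $x$ nor $x'$ lies in $Q$. If exactly one does, it is at most
$\nu(w)$ by \eqref{eq:sandwich}. If both do, the two sums have the form
$ty+sw$ with the same $t\geq r$ and with $|s|\leq2$, so it is at most
$2\omega(r)$. Hence $T$ satisfies \eqref{eq:FM}.

Finally, let $u,v\in C$ be linearly independent. The restriction of the
norm to their span is differentiable at some $y=su+tv$ with $s,t>0$. Any
sufficiently small $w\ne0$ in the kernel of this derivative has the
required properties. If $C$ is separated, then $\nu(w)>0$, and the last
assertion follows on letting $\varepsilon\downarrow\nu(w)$.
\end{proof}

\begin{remark}
Some hypothesis on $S$ is needed for an additive approximation to exist.
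The free group $G$ on two generators carries a real function $q$ with
bounded additive defect that is not at finite distance from any
homomorphism; see the survey \cite{Forti}. The map $T(g,t)=q(g)+t$ from
$G\times\R$ onto $\R$ is an $\varepsilon$-FM-map for some $\varepsilon$,
and it has no additive approximation.
\end{remark}

\section{Positive cones of ordered Banach spaces}\label{sec:ordered}

By an \emph{ordered Banach space} we mean a Banach space $A$ with a
closed cone $A_+$ such that $A_+\cap(-A_+)=\{0\}$ and $A=A_+-A_+$.
JB-algebras are examples \cite{HS}. The following lemma is standard.

\begin{lemma}\label{lem:extension}
Let $A,B$ be ordered Banach spaces. Every additive map $L:A_+\to B_+$ is
the restriction of a unique linear map $A\to B$, and this map is
positive and bounded.
\end{lemma}
\begin{proof}
The map $L$ preserves order and commutes with nonnegative rational
scalars. Thus $qL(a)\leq L(ta)\leq rL(a)$ whenever $0\leq q\leq t\leq r$
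and $q,r$ are rational. As $B_+$ is closed and proper, $L(ta)=tL(a)$.
Hence $a-b\mapsto L(a)-L(b)$ is a well-defined positive linear
extension, and it is the only linear one.

Every positive linear functional on $A$ is bounded, because $A_+$ is
closed and generating; see \cite[Chapter~2]{AT}. So $\psi\circ L$ is
bounded for each positive $\psi\in B^*$. By the Hahn--Banach theorem,
these $\psi$ separate the points of $B$. Therefore the extension has
closed graph and is bounded.
\end{proof}

We can now answer the questions from \cite{DLMW,HH} recalled in the
introduction.

\begin{corollary}\label{cor:ordered}
For an ordered Banach space $B$, the following are equivalent:
\begin{enumerate}
\item[\cond{i}] $B_+$ is separated.
\item[\cond{ii}] For every ordered Banach space $A$, each surjective
FM-map $A_+\to B_+$ is the restriction of a bounded positive linear map
of $A$ onto $B$.
\item[\cond{iii}] The same holds for surjective norm-sum preservers.
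\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} and Lemma~\ref{lem:extension} give
\cond{i}$\Rightarrow$\cond{ii}; the extension is onto because its range
contains $B_+$. Norm-sum preservers are FM-maps, so
\cond{ii}$\Rightarrow$\cond{iii}. With $A=B$, condition \cond{iii}
implies condition \cond{iv} of Theorem~\ref{thm:main}, and hence
\cond{i}.
\end{proof}

We next compute the stability constants. The JB-algebra case of the
following proposition is the distance formula of Hatori and Oi
\cite[Corollary~2.2]{HO}, for which Lemma~\ref{lem:seminorm} allows a
short proof.

\begin{proposition}\label{prop:values}\leavevmode
\begin{enumerate}
\item[\cond{a}] If $C$ is a whole normed space, or the positive cone of a
JB-algebra or of an Archimedean order-unit space, then
$\nu_C(w)=\norm w$ and $\kappa(C)=1$.
\item[\cond{b}] Let $1<p<\infty$, and let $C$ be the positive cone of an
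$L^p$-space or of the self-adjoint part of a Schatten $p$-class. Then
$\nu_C(w)=\max\{\norm{w_+},\norm{w_-}\}$. If the space has dimension at
least two, then $\kappa(C)=2^{1/p}$.
\item[\cond{c}] If $C$ is the positive cone of an $L^1$-space, then
$\nu_C(w)=|\int w|$. Thus $C$ is separated only in dimension one.
\end{enumerate}
\end{proposition}
\begin{proof}
For $C=X$, take $v=0$ in \eqref{eq:sandwich}.

In an order-unit space with unit $e$, put
$m(w)=\inf\{r\in\R:w\leq re\}$, so that $\norm w=\max\{m(w),m(-w)\}$. If
$w=u-v$ with $u,v\in C$, then $z=\norm ve-v$ lies in $C$ and
$\norm{u+z}-\norm{v+z}=m(w)$. Exchanging $u$ and $v$ gives
$\nu_C(w)\geq\norm w$.

We treat JB-algebras together with \cond{b}, setting $p=\infty$ for
them. Let $u=w_+$ and $v=w_-$. By disjointness or functional calculus,
\begin{equation}\label{eq:disjoint}
 \norm{su+tv}=\big\|(s\norm u,t\norm v)\big\|_{\ell_p^2}
 \qquad(s,t\in\R).
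\end{equation}
The norm is monotone on $C$, so for $z\in C$,
\[
 \norm{u+z}-\norm{v+z}\leq\norm{u+z}-\norm z\leq\norm u.
\]
If $u\ne0$ and $z=tu$, then the left-hand side tends to $\norm u$ as
$t\to\infty$, by \eqref{eq:disjoint} and $p>1$. The same holds with $u$
and $v$ exchanged, so $\nu_C(w)=\max\{\norm u,\norm v\}$. For
$p=\infty$ this equals $\norm w$. For $p<\infty$, \eqref{eq:disjoint}
gives $\norm w\leq2^{1/p}\nu_C(w)$, with equality when
$\norm u=\norm v$. A nonzero $w$ of this kind exists in dimension at
least two.

In case \cond{c}, we have $\norm{u+z}-\norm{v+z}=\int(u-v)$ for all
$u,v,z\in C$.
\end{proof}

In dimension at least two, the bound \eqref{eq:defect} is optimal for all
the cones in \cond{a} and \cond{b}. For \cond{a} this is
Proposition~\ref{prop:sharp}. For \cond{b}, apply that proposition to
$y=u+v$ and $w=u-v$, where $u,v$ are positive unit vectors with
disjoint, respectively orthogonal, supports.

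Separation can fail only when the unit sphere contains a segment.

\begin{proposition}\label{prop:criteria}
Every cone in a strictly convex space is separated. So is the positive
cone of every Banach lattice that has no sublattice lattice isometric
to $\ell_1^2$.
\end{proposition}
\begin{proof}
Suppose $w=u-v\ne0$ with $u,v\in C$ and $\nu_C(w)=0$. In the lattice
case take $u=w_+$ and $v=w_-$. By \eqref{eq:sandwich}, we may rescale so
that $\norm u=\norm v=1$. For $s,t\geq0$, the vectors $su+tv$ and
$(s+t)u$ differ by a multiple of $w$, so \eqref{eq:sandwich} gives
$\norm{su+tv}=s+t$. This contradicts strict convexity. In the lattice
case $u$ and $v$ are disjoint, so they span a sublattice lattice
isometric to $\ell_1^2$.
\end{proof}

\begin{example}[Additivity without a stability constant]
Give $\ell_1$ the strictly convex lattice norm
$\norm x=\norm x_1+\norm x_2$. Its positive cone $C$ is separated. For
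\[
 u=\frac{e_1+\dots+e_n}n,\qquad v=\frac{e_{n+1}+\dots+e_{2n}}n,
\]
we have $\norm{u+z}_1=\norm{v+z}_1$ for all $z\in C$. Hence
$\nu_C(u-v)\leq\norm{u-v}_2=\sqrt{2/n}$, whereas $\norm{u-v}\geq2$. Thus
$\kappa(C)=\infty$. All FM-maps onto $C$ are additive, but by
Theorem~\ref{thm:stability}\cond{b} there is no finite stability
constant.
\end{example}

\section{Maps nearly preserving the norm of positive sums}
\label{sec:normsum}

For positive cones of spaces of continuous functions on compact
Hausdorff spaces, Sun, Cai, and Zheng \cite[Theorems~3.7--3.8]{SCZ}
proved the following estimate when $T$ is surjective and $T(0)=0$. Their
Example~3.9 shows that $3/2$ is optimal already for the JB-algebra
$\ell_\infty^2$. The constant $1$ in Corollary~\ref{cor:JB} carries
their bound over to all JB-algebras, and in particular to the
self-adjoint parts of all $C^*$-algebras.

\begin{corollary}\label{cor:normsum}
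Let $A,B$ be JB-algebras. Suppose that $T:A_+\to B_+$ has asymptotically
dense range and
\[
 \big|\norm{T(a)+T(b)}-\norm{a+b}\big|\leq\varepsilon
 \qquad(a,b\in A_+).
\]
Then there is a unique Jordan isomorphism $J:A\to B$ with
\[
 \sup_{a\in A_+}\norm{T(a)-J(a)}\leq\tfrac32\varepsilon.
\]
\end{corollary}
\begin{proof}
The case $a=b$ of the hypothesis gives
$\big|\norm{T(a)}-\norm a\big|\leq\varepsilon/2$ on $A_+$. Therefore $T$
is a $(3\varepsilon/2)$-FM-map. By Corollary~\ref{cor:JB}, there is a
unique bounded positive linear map $J$ within $3\varepsilon/2$ of $T$ on
$A_+$, and $J(A_+)$ is dense in $B_+$. Since $J(a)=\lim_nT(na)/n$, we
have $\norm{J(a)}=\norm a$ for $a\in A_+$. By
Proposition~\ref{prop:values} and density,
\[
 \norm{J(a)-J(b)}
 =\sup_{c\in A_+}\big|\norm{J(a+c)}-\norm{J(b+c)}\big|
 =\norm{a-b}\qquad(a,b\in A_+).
\]
So $J(A_+)$ is complete, and hence equals $B_+$. Thus $J|_{A_+}$ is a
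surjective norm-sum preserver between positive cones of JB-algebras. By
\cite[Corollary~7.1]{HO}, every such map is the restriction of a Jordan
isomorphism, which equals $J$ because $A_+$ spans $A$.
\end{proof}

\end{document}
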